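# Uniform multigrid convergence for unfitted finite element discretisations of the de Rham complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a geometric multigrid V-cycle converges uniformly for unfitted discretisations of the $H(\mathrm{grad})$, $H(\mathrm{curl})$ and $H(\mathrm{div})$ inner products on Cartesian background grids. The result holds in any dimension and for any polynomial degree, with one smoothing sweep and without elliptic regularity. The contraction bound is independent of the number of levels, the cut configuration and the weight of the zero-order term. The analysis relies on a ghost penalty that acts separately on the exterior derivative, so that its kernel is preserved on every level. With natural boundary conditions, the standard vertex-patch smoother suffices on every $C^1$ domain. General Lipschitz domains and Nitsche boundary conditions are covered by adding a smoothing block supported on two layers of cells. We also exhibit a Lipschitz polyhedron on which every smoother with patches of bounded size fails in $H(\mathrm{curl})$.

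## 1. Introduction

Unfitted finite element methods discretise a partial differential equation on a background grid that ignores the boundary of the physical domain [10]. Ghost penalties [8] remove the effect of small cuts on the conditioning, but the condition number still grows under refinement. Since a Cartesian background grid comes with a hierarchy of coarser grids, geometric multigrid is the natural solver. Its analysis faces two obstacles. The active domain and the stabilised form both change from level to level, and the active domains need not inherit the regularity, or even the topology, of the physical domain.

On body-fitted meshes, multigrid in $H(\mathrm{curl})$ and $H(\mathrm{div})$ is well understood [2, 17, 18]. On unfitted meshes, the theory concerns $H^1$. Multilevel methods whose coarse grids do not resolve the boundary were analysed in [19, 25], and optimal preconditioners for cut finite elements were obtained by subspace splitting in [16, 20]. Multigrid methods with special smoothers on the cut cells were studied numerically in [11, 23]. For the de Rham complex, the closest work is that of Badia and Manyer [4]. They propose a geometric multigrid method with star patches on an aggregated mesh, as well as an auxiliary-space method. We know of no proof that a V-cycle converges uniformly for an unfitted discretisation of $H(\mathrm{curl})$ or $H(\mathrm{div})$.

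In this work, we give such a proof, using two ideas from the unfitted Darcy method of Badia, Boschman, Martín, Nilsson, Ruiz-Baier and Zahedi [3]. The first, which goes back to [14] and was extended to differential forms in [12], is to stabilise the inner product in which the derivative is measured. A closed form then has no energy in the leading term, even on cut cells, and a patch smoother can capture it. The second is to avoid all analysis on the active domains, by lifting to a fixed outer domain and returning through a commuting interpolant. We apply this lifting on all levels at once.

Our main result, Theorem 5.3, bounds the contraction factor of the V-cycle uniformly in the following cases.

- For natural boundary conditions, the unfitted problem is rediscretised on each level. Vertex patches suffice on a class of domains that contains all $C^1$ domains. On an arbitrary Lipschitz domain, one boundary block on the finest level suffices.
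- For Nitsche boundary conditions on an arbitrary Lipschitz domain, the coarse functions vanish on the cut cells and the boundary block is used on each level.
- For $H^1$ problems, no boundary block is needed in either case.

Theorem 6.1 shows that the boundary block cannot in general be replaced by local patches. The cause is a thin tunnel of inactive cells, which carries modes that neither the patches nor the coarse grid detect.

The new part of these results is the treatment of $H(\mathrm{curl})$ and $H(\mathrm{div})$; the scalar case is close to [16, 19, 25]. Several tools are classical. The monotonicity condition for non-inherited forms is from [5], and the combination of a stable splitting with a strengthened Cauchy–Schwarz inequality follows [6, 24]. Commuting projections are built by differentiation as in [7], and the use of a transversal flow is close to [13].

**Outline of the paper.** Section 2 describes the grids, and Section 3 the discrete problems and the V-cycle. Section 4 establishes a stable multilevel splitting, from which convergence is deduced in Section 5. Section 6 contains the counterexample, and Section 7 concludes.

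## 2. Geometrical discretisation

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$. For $j=0,\dots,J$, with $J\ge1$, let $\mathcal T_j^{\rm bg}$ be the grid of closed cubes of side $h_j=2^{-j}h_0$ with vertices in $x_0+h_j\mathbb Z^n$. The origin $x_0$ is arbitrary.

A cell is *active* if it meets $\Omega$. An active cell is *cut* if it meets $\Gamma$, and *deep* if it touches no cut cell. All cells touching a deep cell lie in $\Omega$. We denote by $\Omega_j$ the union of the active cells, and by $\omega_z$ the union of the background cells at a vertex $z$. The set $\mathcal F_j^{\rm cut}$ consists of the faces shared by two active cells of which at least one is cut. The parent of an active cell is active, and the parent of a cut cell is cut.

We write $\|\cdot\|_S$ for the $L^2(S)$-norm and $\|\cdot\|$ for the $L^2(\mathbb R^n)$-norm. Constants hidden in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\Omega$ and on the parameters $r,\tau,\gamma$ introduced below. They never depend on $J$, $h_0$, $x_0$ or the weight $\alpha$. Throughout, $h_0$ is smaller than a threshold that depends only on $\Omega$.

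We use three standard consequences of the Lipschitz property.

**(G1)** The part of $\Gamma$ in a ball of radius $\rho$ has surface measure $O(\rho^{n-1})$.

**(G2)** Each active cell is joined to a deep cell by a chain of boundedly many face-adjacent active cells. To obtain the chain, follow a generic segment in an interior cone.

**(G3)** For $m\le j$ and fixed $c$, let $\Sigma_{m,j}$ be the set of points within distance $ch_j$ of $\Gamma$ or of a face of $\mathcal T_m^{\rm bg}$. It occupies a fraction $O(2^{m-j})$ of each $T\in\mathcal T_m^{\rm bg}$. Hence polynomials $q$ of bounded degree satisfy
$$\|q\|^2_{T\cap\Sigma_{m,j}}\lesssim2^{m-j}\|q\|_T^2. \tag{2.1}$$

**Definition 2.1.** We call $\Omega$ a *coordinate-graph domain* if each point of $\Gamma$ lies in an open box $U=U^\flat\times I$ in which, after permuting and reflecting the grid axes,
$$\Omega\cap U=\{x\in U:x_n<\varphi(x')\}.$$
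Here $\varphi$ is Lipschitz and takes values in a compact subset of the interval $I$.

By the implicit function theorem, every $C^1$ domain is a coordinate-graph domain.

## 3. Problem formulation and preliminaries

Let $0\le k\le n-1$ and $\alpha>0$. We consider the symmetric positive definite problem associated with
$$\alpha(u,v)_\Omega+(du,dv)_\Omega$$
on the space $H\Lambda^k(\Omega)$ of $k$-forms with $u,du\in L^2(\Omega)$. For $n=3$, the degrees $k=0,1,2$ give $H^1$, $H(\mathrm{curl})$ and $H(\mathrm{div})$. We treat natural boundary conditions, called case (N), and the essential condition $\nu\wedge u=0$ on $\Gamma$, called case (D).

### 3.1. Discrete spaces

Fix $r\ge1$. On the one-dimensional grid of level $j$, let $S_j^0$ be the continuous piecewise polynomials of degree $r$, and $S_j^1$ the discontinuous ones of degree $r-1$. The background space $\widetilde V_j^k$ consists of the forms $\sum_\sigma v_\sigma\,dx^\sigma$ such that $v_\sigma$, as a function of $x_i$, belongs to $S_j^1$ if $i\in\sigma$ and to $S_j^0$ otherwise. These are the tensor-product Lagrange, Nédélec and Raviart–Thomas spaces [1]. They are nested in $j$ and form a complex under $d$. Spaces of degree $-1$ are zero.

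We define:

- $V_j^k$, the restrictions of $\widetilde V_j^k$ to $\Omega_j$;
- $\mathring V_j^k$, the elements of $V_j^k$ that vanish on the cut cells;
- $V_{j,z}^k$, the restrictions of the background forms supported in $\omega_z$.

Note that $dV_{j,z}^{k-1}\subset V_{j,z}^k$. Each function of the tensor-product Lagrange basis is supported in some $\omega_z$, and the basis functions that do not vanish on a cell are linearly independent there. Assigning each basis function to one such vertex, we split any $v\in V_j^k$ as
$$v=\sum_zv_z,\qquad v_z\in V_{j,z}^k,\qquad\sum_z\|v_z\|_{\Omega_j}^2\lesssim\|v\|_{\Omega_j}^2. \tag{3.1}$$
Each $v_z$ vanishes on every cell on which $v$ vanishes.

### 3.2. Discrete formulation

Fix $\tau>0$. For forms of any degree, the stabilised inner product is
$$(u,v)_j\doteq(u,v)_\Omega+\tau\sum_{F\in\mathcal F_j^{\rm cut}}\sum_{l=0}^rh_j^{2l+1}\big([\partial_F^lu],[\partial_F^lv]\big)_F,$$
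where $[\partial_F^l\,\cdot\,]$ is the componentwise jump of the $l$-th normal derivative. Following [3, 12], we set
$$a_j(u,v)\doteq\alpha(u,v)_j+(du,dv)_j. \tag{3.2}$$

**Lemma 3.1 (Stabilised inner product).** *For forms of any degree, the following hold.*

1. *$(v,v)_j\simeq\|v\|_{\Omega_j}^2$ for $v\in V_j^k$.*
2. *$|(u,v)_j|\lesssim\|u\|_N\|v\|_{\Omega_j}$ for $u,v\in V_j^k$, where $N$ is the union of the active cells touching the support of $v$.*
3. *$(v,v)_j\le(v,v)_{j-1}$ for $v\in V_{j-1}^k$.*

*Proof.* The upper bounds in 1 and 2 are inverse trace inequalities. If $T$ and $T'$ share a face $F$, Taylor expansion in the normal variable gives
$$\|v\|_T^2\lesssim\|v\|_{T'}^2+\sum_{l=0}^rh_j^{2l+1}\|[\partial_F^lv]\|_F^2.$$
Following the chain in (G2) up to its first uncut cell proves the lower bound in 1.

For 3, a face in $\mathcal F_j^{\rm cut}$ is either interior to a coarse cell, where $v$ has no jumps, or contained in a face of $\mathcal F_{j-1}^{\rm cut}$. Its weights are smaller than those of the coarse face. ∎

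In case (N), the discrete problem is posed in $V_J^k$ with the form $a_J$. In case (D), it is posed in the same space with the Nitsche form (cf. [9])
$$a^\Gamma(u,v)\doteq a_J(u,v)-(du,\nu\wedge v)_\Gamma-(dv,\nu\wedge u)_\Gamma+\gamma h_J^{-1}(\nu\wedge u,\nu\wedge v)_\Gamma,$$
with traces taken from $\Omega$. By (G1), discrete forms satisfy $h_J\|w\|_\Gamma^2\lesssim\|w\|_{\Omega_J}^2$. Using Lemma 3.1 and Young's inequality, we fix $\gamma$ so large that
$$a^\Gamma(v,v)\simeq a_J(v,v)+h_J^{-1}\|\nu\wedge v\|_\Gamma^2. \tag{3.3}$$
If one argument belongs to $\mathring V_J^k$, then $a^\Gamma$ coincides with $a_J$.

### 3.3. The V-cycle

The space $X_j$ and the form $A_j$ on each level are as follows.

| Case | Level $J$ | Levels $j<J$ |
|---|---|---|
| (N) | $X_J=V_J^k$, $A_J=a_J$ | $X_j=V_j^k$, $A_j=a_j$ |
| (D) | $X_J=V_J^k$, $A_J=a^\Gamma$ | $X_j=\mathring V_j^k$, $A_j=a_j$ |

We also write $A_j$ for the operator $X_j\to X_j'$. The energy norm is $\|\cdot\|_{A_j}$ and its dual is $\|\cdot\|_{A_j^{-1}}$. The prolongation $X_{j-1}\to X_j$ is restriction to $\Omega_j$, and we omit it from the notation. Lemma 3.1 gives the monotonicity property
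$$A_j(v,v)\le A_{j-1}(v,v)\qquad\forall v\in X_{j-1}. \tag{3.4}$$

On a level $j\ge1$, the smoother visits a list of subspaces $X_{j,1},X_{j,2},\dots$ in any fixed order. The list contains all the vertex patches $X_j\cap V_{j,z}^k$. It may also contain the *boundary block*
$$X_{j,\Gamma}\doteq\{v\in X_j:v=0\text{ on all deep cells}\}.$$
We set $B_0=A_0^{-1}$. For $j\ge1$ and $\ell\in X_j'$, the result $B_j\ell$ of the V-cycle is computed from $x=0$ in three steps.

1. For $i=1,2,\dots$, find $y_i\in X_{j,i}$ with $A_j(y_i,\phi)=\ell(\phi)-A_j(x,\phi)$ for all $\phi\in X_{j,i}$, and add $y_i$ to $x$.
2. Restrict the residual $\ell-A_jx$ to $X_{j-1}$, apply $B_{j-1}$, and add the result to $x$.
3. Repeat step 1 in reverse order.

**Assumption 3.2.** *One of the following holds.*

- *(a) The boundary block is used on level $J$ and, in case (D), on every level $j\ge1$.*
- *(b) We are in case (N), and $\Omega$ is a coordinate-graph domain.*
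- *(c) $k=0$.*

We define the splitting norm
$$|\!|\!|w|\!|\!|_j^2\doteq\inf\Big\{\sum_i\|x_i\|_{A_j}^2:\ w=\sum_ix_i,\ x_i\in X_{j,i}\Big\},\qquad|\!|\!|w|\!|\!|_0\doteq\|w\|_{A_0}.$$
Each vertex patch is $A_j$-orthogonal to all but boundedly many others, and there is at most one further subspace. Hence, for $x_i,y_i\in X_{j,i}$,
$$\Big\|\sum_ix_i\Big\|_{A_j}^2\lesssim\sum_i\|x_i\|_{A_j}^2,\qquad\Big|\sum_{i'\le i}A_j(y_{i'},x_i)\Big|^2\lesssim\sum_i\|y_i\|_{A_j}^2\sum_i\|x_i\|_{A_j}^2. \tag{3.5}$$
For the second bound, the terms involving the boundary block are summed first and estimated with the first bound.

## 4. Stability analysis

In this section, we split a fine-grid function into patch contributions from all levels without increasing its energy by more than a constant factor. We start with two lemmas on the background grids. Below, $\iota_i$ denotes contraction with the $i$-th coordinate vector.

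**Lemma 4.1 (Commuting projections).** *For every form degree $k$, there are integral operators $\Pi_j$ with values in $\widetilde V_j^k$ and, for $j\ge1$, $K_j$ with values in $\widetilde V_j^{k-1}$, with the following properties.*

1. *$\Pi_j$ is a projection onto $\widetilde V_j^k$, and $\Pi_jf|_T$ depends only on the values of $f$ on the cells touching $T$.*
2. *The kernels of $\Pi_j$ and $h_j^{-1}K_j$ are $O(h_j^{-n})$ and vanish for $|x-y|_\infty>4h_j$. As functions of $y$, they are piecewise in $\mathbb Q_{r+1}$ on $\mathcal T_j^{\rm bg}$.*
3. *$K_j$ annihilates constant forms. If $f,df\in L^2_{\rm loc}$, then*
$$d\Pi_jf=\Pi_jdf,\qquad(\Pi_j-\Pi_{j-1})f=dK_jf+K_jdf. \tag{4.1}$$

*Proof.* In one dimension, project a function in $L^2$ onto the polynomials of degree $r$ on each interval. Define its image under $\pi_j^0$ in $S_j^0$ by taking the values of these polynomials at the Lagrange nodes, using at each vertex the interval to its right. For a function $g$ with antiderivative $G$, set
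$$\pi_j^1g\doteq(\pi_j^0G)',\qquad\kappa_jg\doteq(\pi_j^0-\pi_{j-1}^0)G.$$
Since $\pi_j^0$ reproduces affine functions, these definitions do not depend on the constant in $G$, and $\kappa_j1=0$. The operator $\pi_j^1$ projects onto $S_j^1$, and
$$\partial\pi_j^0=\pi_j^1\partial,\qquad\pi_j^0-\pi_{j-1}^0=\kappa_j\partial,\qquad\pi_j^1-\pi_{j-1}^1=\partial\kappa_j.$$
The kernels of $\partial\pi_j^0$ and $\pi_j^0-\pi_{j-1}^0$ have mean zero in $y$. Integration by parts therefore gives the one-dimensional versions of 1 and 2.

In $\mathbb R^n$, let $\pi_{j,i}$ act on $f_\sigma$ in the variable $x_i$, as $\pi_j^1$ if $i\in\sigma$ and as $\pi_j^0$ otherwise. Let $\kappa_{j,i}$ be $\iota_i$ followed by $\kappa_j$ in the variable $x_i$. On smooth forms, $\pi_{j,i}$ commutes with $d$, and $\kappa_{j,i}$ anticommutes with $dx^l\wedge\partial_l$ for $l\ne i$. The one-dimensional identities then give $\pi_{j,i}-\pi_{j-1,i}=d\kappa_{j,i}+\kappa_{j,i}d$. We take
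$$\Pi_j\doteq\pi_{j,1}\cdots\pi_{j,n},\qquad K_j\doteq\sum_{i=1}^n\pi_{j,1}\cdots\pi_{j,i-1}\,\kappa_{j,i}\,\pi_{j-1,i+1}\cdots\pi_{j-1,n}.$$
Now (4.1) follows by telescoping for smooth forms, and by mollification in general. The other properties are inherited from the factors. ∎

Let $P_j$ be the $L^2(\mathbb R^n)$-projection onto the discontinuous piecewise $\mathbb Q_{r+1}$ forms on $\mathcal T_j^{\rm bg}$.

**Lemma 4.2 (Square function estimate).** *Let $Q_j$ be linear operators such that, for a fixed $c$:*

1. *$\|Q_jf\|_T\lesssim\|f\|_{N(T)}$ for $T\in\mathcal T_j^{\rm bg}$, where $N(T)$ is the $ch_j$-neighbourhood of $T$;*
2. *$Q_j=Q_jP_j$;*
3. *if $f$ is constant, then $Q_jf=0$ on the cells at distance more than $ch_j$ from $\Gamma$.*

*Then $\sum_j\|Q_jf\|^2\lesssim\|f\|^2$. In particular, this holds for $Q_j=h_j^{-1}K_j$.*

*Proof.* Put $g_0=P_0f$ and $g_m=(P_m-P_{m-1})f$. Then $\sum_m\|g_m\|^2\le\|f\|^2$ and $Q_jf=\sum_{m\le j}Q_jg_m$.

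Fix $m\le j$. If $T$ is at distance more than $ch_j$ from $\Gamma$ and $N(T)$ lies in one cell of level $m$, subtracting a constant gives $\|Q_jg_m\|_T\lesssim h_j\|\nabla g_m\|_{N(T)}$. For all other cells, $N(T)$ lies in a set $\Sigma_{m,j}$ as in (G3). An inverse inequality and (2.1) yield
$$\|Q_jg_m\|\lesssim2^{(m-j)/2}\|g_m\|.$$
Young's inequality for sequences completes the proof. ∎

Next, we bound the splitting norm on a single level.

**Lemma 4.3 (Splitting on one level).** *Let $j\ge1$ and $w\in X_j$. Then*
$$|\!|\!|w|\!|\!|_j^2\lesssim(\alpha+h_j^{-2})\|w\|_{\Omega_j}^2. \tag{4.2}$$
*Suppose further that $\alpha h_j^2\le1$ and $w=b+d\psi+\zeta$, where $\psi\in V_j^{k-1}$, $b,\zeta\in V_j^k$, and $b$ vanishes on the deep cells. Put*
$$M^2=h_j^{-2}\big(\alpha\|\psi\|_{\Omega_j}^2+\|\zeta\|_{\Omega_j}^2\big).$$

1. *In case (N), if $b=0$, then $|\!|\!|w|\!|\!|_j\lesssim M$.*
2. *If the boundary block is used on level $j$, then $|\!|\!|w|\!|\!|_j\lesssim M+\|w\|_{A_j}$.*

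*Proof.* The bound (4.2) follows from (3.1) and inverse inequalities. For the other claims, split $\psi$ and $\zeta$ by (3.1) and put $x_z=d\psi_z+\zeta_z\in V_{j,z}^k$. Since $dd\psi_z=0$ on the whole active mesh, (3.2) gives
$$a_j(d\psi_z,d\psi_z)=\alpha(d\psi_z,d\psi_z)_j\lesssim\alpha h_j^{-2}\|\psi_z\|_{\Omega_j}^2. \tag{4.3}$$
Thus $\sum_za_j(x_z,x_z)\lesssim M^2$, which proves 1.

For 2, keep only those $x_z$ for which $\omega_z$ contains no cut cell. They belong to $X_j$ and satisfy $A_j(x_z,x_z)=a_j(x_z,x_z)$. Subtract their sum from $w$. The remainder belongs to $X_j$ and vanishes on the deep cells, so it lies in $X_{j,\Gamma}$. By (3.5), its energy norm is $O(\|w\|_{A_j}+M)$. ∎

**Remark 4.4.** The identity in (4.3) is where the form of the stabilisation matters. A penalty on $u$ itself, with the weight $h_j^{-2}$ that is usual in $H^1$, would act on $d\psi_z$ without the factor $\alpha$.

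On coordinate-graph domains, the term $b$ can be removed by collapsing the boundary layer along grid lines.

**Lemma 4.5 (Boundary layer).** *Let $\Omega$ be a coordinate-graph domain, and let $b\in V_J^k$ vanish on the deep cells. Then $b=d\psi+\zeta$ with $\psi\in V_J^{k-1}$, $\zeta\in V_J^k$ and*
$$\|\psi\|_{\Omega_J}\lesssim h_J\|b\|_{\Omega_J},\qquad\|\zeta\|_{\Omega_J}\lesssim h_J\|db\|_{\Omega_J}.$$

*Proof.* Write $h=h_J$. Call a discrete form of any degree a *layer form* if it is supported within $O(h)$ of $\Gamma$. The constant in this definition will increase finitely many times. Cover $\Gamma$ by open boxes $U_1',\dots,U_N'$, each compactly contained in a box $U_m$ as in Definition 2.1.

Fix $m$ and use the coordinates of $U_m$. Choose a height $t_m\in I$ below both $U_m'$ and the graph. Within $U_m$, the cell below an active cell is active. So, for a layer form $w$ and for $x\in\Omega_J$ within $O(h)$ of $U_m'$, we may define
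$$H_mw(x)\doteq\int_{t_m}^{x_n}\iota_nw(x',t)\,dt.$$
Integration maps $S_J^1$ into $S_J^0$, so $H_mw$ is locally the restriction of a background form. Since $w$ vanishes near the height $t_m$, Cartan's formula gives $w=dH_mw+H_mdw$ in this region.

The integrand vanishes unless $|t-\varphi(x')|\lesssim h$, and $x_n-\varphi(x')\lesssim h$ on $\Omega_J$. Hence the $L^2$-norm of $H_mw$ is $O(h\|w\|_{\Omega_J})$, and its support lies within $O(h)$ of that of $w$.

Let $\chi_m$ retain the basis functions whose support meets $U_m'$ and discard the others. Set
$$\Theta_mw\doteq w-d\chi_mH_mw-\chi_mH_mdw.$$
The map $\Theta_m$ commutes with $d$ and enlarges supports by $O(h)$. By inverse inequalities, it is bounded in $L^2(\Omega_J)$ on layer forms. Moreover, $\Theta_mw=0$ on $\Omega_J\cap U_m'$.

Put $b_0=b$ and $b_m=\Theta_mb_{m-1}$. Then $b_N$ is a layer form which, for every $m$, vanishes on $U_m'$ outside an $O(h)$-neighbourhood of $\partial U_m'$. For small $h_0$ these sets cover the layer, so $b_N=0$. Therefore
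$$\psi=\sum_m\chi_mH_mb_{m-1},\qquad\zeta=\sum_m\chi_mH_mdb_{m-1}$$
have the required properties. ∎

In case (N), we lift to an outer domain by reflection in a Lipschitz collar [21]. This gives an open set $\Omega^{\rm ext}\supset\overline\Omega$ and bounded operators $E:L^2\Lambda^k(\Omega)\to L^2\Lambda^k(\Omega^{\rm ext})$ such that
$$(Ev)|_\Omega=v,\qquad dEv=Edv\ \text{ in }\Omega^{\rm ext}\qquad\forall v\in H\Lambda^k(\Omega). \tag{4.4}$$
In case (D), we use the following lifting instead.

**Lemma 4.6 (Lifting for essential conditions).** *Let $v\in V_J^k$ and $f=\Pi_J(1_\Omega v)$. Then*
$$\|f\|\lesssim\|v\|_\Omega,\qquad\|df\|\lesssim\|dv\|_\Omega+h_J^{-1/2}\|\nu\wedge v\|_\Gamma.$$
*Moreover, for $j<J$ there are operators $R_j$, mapping $k$-forms into $\widetilde V_j^{k-1}$ for every $k$, such that $h_j^{-1}R_j$ satisfy the hypotheses of Lemma 4.2 and*
$$\Pi_jf-dR_jf-R_jdf=0\quad\text{on the cut cells of level }j.$$

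*Proof.* The first bound follows from Lemma 4.1. The distribution $d(1_\Omega v)$ is the measure $\mu=1_\Omega\,dv-(\nu\wedge v)\,\mathcal H^{n-1}|_\Gamma$. We mollify, use (4.1) and the kernel bound, and pass to the limit. With an $O(h_J)$-neighbourhood $N(T)$ of a cell $T$, this gives
$$\|df\|_T\lesssim h_J^{-n/2}|\mu|(N(T))\lesssim\|dv\|_{\Omega\cap N(T)}+h_J^{-1/2}\|\nu\wedge v\|_{\Gamma\cap N(T)},$$
where we used (G1). Summation proves the second bound.

There is a smooth, compactly supported vector field $\xi$ with $\xi\cdot\nu\ge c>0$ almost everywhere on $\Gamma$ [15, Lemma 1.5.1.9]. In a small Lipschitz chart, the height above the graph increases along its flow $\Phi_t$ at a rate bounded below. Hence there is $C_\xi$ such that, for small $\epsilon$,
$$\operatorname{dist}(x,\Gamma)\le\epsilon\quad\Longrightarrow\quad\operatorname{dist}(\Phi_{C_\xi\epsilon}(x),\Omega)>\epsilon.$$
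Take $\epsilon=4\sqrt n\,h_j$ and $t_j=C_\xi\epsilon$. The form $u=\Pi_jf$ is supported within distance $\epsilon$ of $\Omega$. Thus $\Phi_{t_j}^*u=0$ on all cells touching a cut cell.

With $G_j=\int_0^{t_j}\Phi_t^*\iota_\xi\,dt$, Cartan's formula reads $\Phi_{t_j}^*u-u=dG_ju+G_jdu$. Applying $\Pi_j$, we obtain
$$u=-d\Pi_jG_ju-\Pi_jG_jdu\quad\text{on the cut cells}.$$
Let $\chi_j$ retain the basis functions that are nonzero on some cut cell, and set $R_j=-\chi_j\Pi_jG_j\Pi_j$. The stated identity follows.

Finally, $h_j^{-1}R_j$ is local and bounded because $t_j\simeq h_j$. It factors through $P_j$ because $\Pi_j$ does, and its values are supported within $O(h_j)$ of $\Gamma$. ∎

**Theorem 4.7 (Stability).** *Under Assumption 3.2, every $v\in X_J$ can be written as $v=\sum_{j=0}^Jw_j$ on $\Omega_J$, with $w_j\in X_j$ and*
$$\sum_{j=0}^J|\!|\!|w_j|\!|\!|_j^2\lesssim\|v\|_{A_J}^2.$$
*Moreover, $w_j=0$ whenever $j<J$ and $\alpha h_j^2>1$.*

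*Proof.* If $\alpha h_J^2>1/4$, take $w_J=v$ and use (4.2). Otherwise, let $j_0\le J-1$ be the smallest level with $\alpha h_{j_0}^2\le1$, and put $w_j=0$ for $j<j_0$.

*Step 1: lifting.* In case (N), let $f=Ev$ and $f'=Edv$, extended by zero outside $\Omega^{\rm ext}$, and put $R_j=0$. In case (D), take $f$ and $R_j$ from Lemma 4.6, and put $f'=df$. In both cases set $R_J=0$. By (4.4), or by Lemma 4.6 and (3.3),
$$\alpha\|f\|^2+\|f'\|^2\lesssim\|v\|_{A_J}^2. \tag{4.5}$$
Since $h_0$ is small and the operators are local, (4.1) holds on $\Omega_j$ with $f'$ in place of $df$. The form $b=v-\Pi_Jf\in V_J^k$ vanishes on the deep cells by Lemma 4.1, and
$$\alpha\|b\|_{\Omega_J}^2+\|db\|_{\Omega_J}^2\lesssim\|v\|_{A_J}^2. \tag{4.6}$$

*Step 2: separation of the levels.* Put $v_J=v$ and
$$v_j=(\Pi_jf-dR_jf-R_jf')|_{\Omega_j}\in X_j,\qquad j_0\le j<J.$$
Inverse inequalities give $\|v_j\|_{\Omega_j}\lesssim\|f\|+h_j\|f'\|$ and $\|dv_j\|_{\Omega_j}\lesssim\|f'\|$. Hence
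$$\|v_j\|_{A_j}\lesssim\|v\|_{A_J}. \tag{4.7}$$
Let $w_{j_0}=v_{j_0}$, and $w_j=v_j-v_{j-1}$ for $j>j_0$. With $L_j=K_j-R_j+R_{j-1}$, the identity (4.1) gives
$$w_j=dL_jf+L_jf'\quad(j_0<j<J),\qquad w_J=b+dL_Jf+L_Jf'.$$
Put $M_j^2=h_j^{-2}(\alpha\|L_jf\|^2+\|L_jf'\|^2)$. Lemma 4.2 and (4.5) yield
$$\sum_{j>j_0}M_j^2\lesssim\|v\|_{A_J}^2. \tag{4.8}$$

*Step 3: splitting into patches.* If $j_0=0$, then (4.7) bounds $|\!|\!|w_0|\!|\!|_0$. If $j_0>0$, then $h_{j_0}^{-2}<4\alpha$, and (4.2) and (4.7) bound $|\!|\!|w_{j_0}|\!|\!|_{j_0}$. By (4.8), it remains to prove
$$|\!|\!|w_j|\!|\!|_j\lesssim M_j\quad(j_0<j<J),\qquad|\!|\!|w_J|\!|\!|_J\lesssim M_J+\|v\|_{A_J}.$$

Under (a), the first bound is Lemma 4.3(1) in case (N). In case (D) it is Lemma 4.3(2), since $\|w_j\|_{A_j}\lesssim M_j$ by inverse inequalities. The second bound is Lemma 4.3(2), since $\|w_J\|_{A_J}\lesssim\|v\|_{A_J}$ by (3.4) and (4.7).

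Under (b), decompose $b$ by Lemma 4.5. Both bounds then follow from Lemma 4.3(1) and (4.6).

Under (c), we have $L_jf=0$, because $f$ is a $0$-form. The Poincaré inequality along the chains in (G2) gives $\|b\|_{\Omega_J}\lesssim h_J\|db\|_{\Omega_J}$. Both bounds follow from (4.2) and (4.6). ∎

## 5. Convergence analysis

We first show that the interaction between two levels decays with their distance.

**Lemma 5.1 (Strengthened Cauchy–Schwarz inequality).** *Let $m<j$ and $\alpha h_m^2\le1$. For $w\in X_m$ and $y_i\in X_{j,i}$,*
$$\Big|\sum_iA_j(y_i,w)\Big|\lesssim2^{(m-j)/2}\Big(\sum_i\|y_i\|_{A_j}^2\Big)^{1/2}\|w\|_{A_m}.$$

*Proof.* In both cases (N) and (D), we have $A_j(y_i,w)=a_j(y_i,w)$ and $a_j(y_i,y_i)\lesssim\|y_i\|_{A_j}^2$. Call a nontrivial vertex patch *regular* if $\operatorname{dist}(z,\Gamma)>2\sqrt n\,h_j$ and $\omega_z$ lies in one cell of level $m$.

For the irregular patches and the boundary block, we apply Lemma 3.1(2). The sets $N$ that occur have bounded overlap and lie in $\Sigma_{m,j}\cap\Omega_m$. By (2.1), applied to $w$ and $dw$, these terms satisfy the claimed bound.

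Let $y$ belong to a regular patch. Then $y$ is a background form supported in $\omega_z\subset\Omega$, and no penalty term acts on it. Its derivative $dy$ is orthogonal to constants, so
$$|(dy,dw)_\Omega|\lesssim h_j\|dy\|_{\omega_z}\|\nabla dw\|_{\omega_z}.$$
Let $\bar w$ be the mean of $w$ on $\omega_z$. Since $k<n$, it is the codifferential of the affine form $-(n-k)^{-1}\sum_l(x_l-z_l)\,dx^l\wedge\bar w$. Integration by parts gives $|(y,\bar w)_\Omega|\lesssim h_j\|dy\|_{\omega_z}\|w\|_{\omega_z}$. Hence
$$\alpha|(y,w)_\Omega|\lesssim\alpha h_j\|y\|_{\omega_z}\|\nabla w\|_{\omega_z}+\alpha h_j\|dy\|_{\omega_z}\|w\|_{\omega_z}.$$
We sum over the regular patches, and use inverse inequalities on level $m$ together with $\sqrt\alpha\,h_j\le2^{m-j}$. This gives the claimed bound with the smaller factor $2^{m-j}$. ∎

Given $\ell=\ell_J\in X_J'$, consider the descending half of the V-cycle. Let $y_{j,i}$ be the corrections computed in step 1 on level $j$, and put
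$$y_j=\sum_iy_{j,i},\qquad Y_j^2=\sum_i\|y_{j,i}\|_{A_j}^2,\qquad\ell_{j-1}=(\ell_j-A_jy_j)|_{X_{j-1}}.$$
On the coarsest level, put $Y_0=\|\ell_0\|_{A_0^{-1}}$.

**Lemma 5.2 (Energy identity).** *For any choice of smoothing subspaces, $B_j$ is symmetric, and for $j\ge1$,*
$$Y_j^2=2\ell_j(y_j)-\|y_j\|_{A_j}^2,\qquad\ell_j(B_j\ell_j)=\sum_{m\le j}Y_m^2\le\|\ell_j\|_{A_j^{-1}}^2.$$

*Proof.* Each correction $y_{j,i}$ increases $2\ell_j(x)-\|x\|_{A_j}^2$ by $\|y_{j,i}\|_{A_j}^2$. This proves the first identity.

Write step 1 as $y_j=S\ell_j$, and let $I$ be the prolongation. The reverse sweep is the adjoint $S'$, so
$$B_j=S+S'-S'A_jS+(1-S'A_j)\,IB_{j-1}I'\,(1-A_jS).$$
Thus $B_j$ is symmetric and $\ell_j(B_j\ell_j)=Y_j^2+\ell_{j-1}(B_{j-1}\ell_{j-1})$. Finally, (3.4) gives
$$\|\ell_j\|_{A_j^{-1}}^2=Y_j^2+\|\ell_j-A_jy_j\|_{A_j^{-1}}^2\ge Y_j^2+\|\ell_{j-1}\|_{A_{j-1}^{-1}}^2.$$
The claims follow by induction. ∎

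**Theorem 5.3 (Uniform convergence).** *Let $\Omega$ be a bounded Lipschitz domain, $0\le k\le n-1$ and $r\ge1$. Under Assumption 3.2, there is $C\ge1$, independent of $J$, $h_0$, $x_0$ and $\alpha>0$, such that the spectrum of $B_JA_J$ lies in $[1/C,1]$. In particular,*
$$\|1-B_JA_J\|_{A_J}\le1-1/C.$$

*Proof.* The upper bound on the spectrum is Lemma 5.2. For the lower bound, take $\ell\in X_J'$ and $v\in X_J$. Split $v$ by Theorem 4.7 and put $v_j=\sum_{m\le j}w_m\in X_j$. By the definition of $\ell_{j-1}$,
$$\ell_j(v_j)=\ell_j(w_j)+A_j(y_j,v_{j-1})+\ell_{j-1}(v_{j-1}).$$
Summing over the levels gives
$$\ell(v)=\sum_{j=0}^J\ell_j(w_j)+\sum_{j=1}^J\sum_{m<j}A_j(y_j,w_m).$$

For $x_i\in X_{j,i}$, step 1 of the cycle gives $\ell_j(x_i)=\sum_{i'\le i}A_j(y_{j,i'},x_i)$. Hence (3.5) implies $|\ell_j(w_j)|\lesssim Y_j|\!|\!|w_j|\!|\!|_j$, which also holds for $j=0$.

In the double sum, $w_m$ vanishes unless $\alpha h_m^2\le1$. Lemma 5.1 and (3.5) therefore bound each term by a multiple of $2^{(m-j)/2}Y_j|\!|\!|w_m|\!|\!|_m$. Young's inequality for sequences, Theorem 4.7 and Lemma 5.2 now give
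$$|\ell(v)|\lesssim\Big(\sum_jY_j^2\Big)^{1/2}\Big(\sum_j|\!|\!|w_j|\!|\!|_j^2\Big)^{1/2}\lesssim\ell(B_J\ell)^{1/2}\|v\|_{A_J}.$$
Taking the supremum over $v$ yields $\|\ell\|_{A_J^{-1}}^2\lesssim\ell(B_J\ell)$, which is the lower bound. ∎

**Remark 5.4 (Other stabilisations and the Darcy problem).** Replacing $(\cdot,\cdot)_J$ by another inner product that satisfies Lemma 3.1(1) changes $a_J$ only up to spectral equivalence. In case (N), $B_J$ is therefore also a uniform preconditioner for the cell-wise stabilisations of [3]. For $k=n-1$ and $\alpha=1/\tau_{\rm AL}$, the form $\tau_{\rm AL}a_J$ is equivalent to the augmented Lagrangian flux block of [3] with pressure boundary conditions. The bound is uniform in $\tau_{\rm AL}$.

**Remark 5.5 (Cost).** For fixed $h_0$, a cycle with vertex patches costs $O(N)$ operations, where $N=\dim X_J$. The boundary block has $O(N^{(n-1)/n})$ unknowns arranged along $\Gamma$, and it is similar to the interface correction in [23]. For $n=3$, the usual operation count for nested dissection on a surface mesh [22] is $O(N)$ for its factorisation. Theorem 5.3 does not depend on this count.

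## 6. A polyhedron on which local smoothers fail

We now show that Assumption 3.2 cannot be dropped. Let $n=3$ and $k=1$, and consider case (N) on the Lipschitz polyhedron
$$\Omega=\big((-1,1)^2\setminus W\big)\times(0,1),\qquad W=\{x\in\mathbb R^2:\ x_1/4\le x_2\le2x_1/3\}.$$
Take $x_0=0$, and let $h_0$ be a negative power of two.

**Theorem 6.1 (Failure of local smoothers).** *Fix $\mu\ge1$. Suppose that each smoothing subspace on level $J$ is supported in a set of diameter at most $\mu h_J$, and that each cell meets at most $\mu$ of these sets. Then, for small $h_J$,*
$$\lambda_{\min}(B_JA_J)\le C_\mu\,\alpha h_J^2,\qquad\lambda_{\max}(B_JA_J)=1.$$
*This holds for any smoothers of the type in Section 3.3 on the coarser levels, including exact solves.*

*Proof.* Write $h=h_J$, and allow constants to depend on $\mu$. The largest eigenvalue is $1$ by Lemma 5.2, because $B_JA_J$ is the identity on the first subspace visited.

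The squares
$$D=[3h,4h]\times[h,2h],\qquad D'=[5h,6h]\times[2h,3h]$$
lie in $W$, while each of the eight squares surrounding $D$ has a corner outside $W$. Thus $D\times[0,1]$ is a tunnel of inactive cells whose walls belong to $\Omega_J$. Define
$$c_v(t)=\oint_{\partial D\times\{t\}}v,\qquad\ell(v)=\int_0^1c_v(t)\,dt.$$

*A mode of small energy.* Join $D$ to $D'$ through the squares $[4h,5h]\times[h,2h]$ and $[4h,5h]\times[2h,3h]$. Take the planar lowest-order edge field with degrees of freedom $\pm1$ on the three edges crossed, and zero elsewhere. Choose the signs so that its curl vanishes on the two intermediate squares. Extending it independently of $x_3$, we obtain $v\in V_J^1$ with
$$dv=0\ \text{ on }\Omega_J,\qquad\|v\|_{\Omega_J}\lesssim1,\qquad|\ell(v)|=1.$$
Hence $\|\ell\|_{A_J^{-1}}^2\gtrsim1/\alpha$.

*The smoother.* Let $\phi$ belong to a smoothing subspace. Then $c_\phi$ vanishes outside an interval of length $O(h)$. Stokes' theorem on the tunnel walls and an inverse inequality give
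$$|c_\phi(t)|\lesssim h^2h^{-3/2}\|d\phi\|_{\Omega_J},\qquad\text{so}\qquad|\ell(\phi)|\lesssim h^{3/2}\|\phi\|_{A_J}.$$
Only $O(1/h)$ subspaces meet the walls, so $|\ell(y_J)|\lesssim hY_J$. The first identity in Lemma 5.2 yields $Y_J+\|y_J\|_{A_J}\lesssim h$.

*The coarse grid.* The tunnel lies in $[2h,4h]\times[0,2h]\times[0,1]$, which is a union of active cells of level $J-1$. For $w\in X_{J-1}$, Stokes' theorem on the cross-sections gives
$$|\ell(w)|=\Big|\int_{D\times(0,1)}(\operatorname{curl}w)_3\Big|\le h\|dw\|_{\Omega_{J-1}}\lesssim h\|w\|_{A_{J-1}}.$$
Together with (3.4) and the bound on $y_J$, this gives $\|\ell_{J-1}\|_{A_{J-1}^{-1}}\lesssim h$.

By Lemma 5.2, we conclude that
$$\ell(B_J\ell)\le Y_J^2+\|\ell_{J-1}\|_{A_{J-1}^{-1}}^2\lesssim h^2.$$
Dividing by $\|\ell\|_{A_J^{-1}}^2$ proves the bound on $\lambda_{\min}$. ∎

**Remark 6.2.** For $\alpha=1$, the preconditioned condition number in this example grows at least like $h_J^{-2}$. Adding the boundary block on the finest level makes it bounded, by Theorem 5.3. The example also illustrates the warning in [3] that the active domains may lack the uniform properties of the physical one.

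## 7. Conclusions

We have proved uniform convergence of the V-cycle for ghost-penalty discretisations of the whole de Rham complex, with natural or Nitsche boundary conditions, on arbitrary Lipschitz domains. With natural conditions, vertex patches suffice on every $C^1$ domain. On some polyhedra, no smoother with patches of bounded size works in $H(\mathrm{curl})$, and a boundary block restores uniform convergence.

The analysis is restricted to uniformly refined Cartesian grids and to a single type of boundary condition on $\Gamma$. The constants may depend on the polynomial degree and on the stabilisation parameters. We have not analysed cycles that rediscretise the Nitsche form on the coarse levels, nor the aggregated smoothers of [4], and we report no numerical experiments.
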